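\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}

\title{A sharp threshold for normal covers of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A normal cover of a graph consists of a family of cliques and a family of stable sets, each covering all vertices, such that every member of the first family meets every member of the second. We locate the density at which a sparse random graph stops having such a cover. Let $\theta(n)=2\ln n\,\ln\ln n/\ln\ln\ln n$ and fix $\eps>0$. With high probability, $G(n,p)$ has a normal cover if $2\ln n\le np\le(1-\eps)\theta(n)$, and has none if $(1+\eps)\theta(n)\le np\le n^{1/5}$. In particular, the transition is sharp, and it occurs at an average degree of larger order than the connectivity threshold.
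\end{abstract}

\section{Introduction}

A \emph{normal cover} of a graph $G$ is a pair $(\mathcal C,\mathcal S)$ such that
\begin{itemize}
\item[(1)] $\mathcal C$ is a family of cliques whose union is $V(G)$;
\item[(2)] $\mathcal S$ is a family of stable sets whose union is $V(G)$;
\item[(3)] $C\cap S\ne\emptyset$ for all $C\in\mathcal C$ and $S\in\mathcal S$.
\end{itemize}
Graphs that have a normal cover are called \emph{normal}. They were introduced by K\"orner~\cite{Korner}, who showed that they include all perfect graphs, and they arise in the study of the additivity of graph entropy~\cite{CKLMS}. Gajser and Mohar~\cite{GM} constructed normal graphs whose clique and independence numbers are logarithmic. They named the following question as a motivation for their work.

\begin{problem}\label{prob}
For which $p$ is the random graph $G(n,p)$ normal with high probability?
\end{problem}

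Two results indicate that the answer changes somewhere among sparse graphs. Changiz Rezaei, Hosseini and Mohar~\cite{RHM} proved that random regular graphs of any fixed degree are normal with high probability (whp). Harutyunyan, Pastor and Thomass\'e~\cite{HPT} disproved the Normal Graph Conjecture of De Simone and K\"orner~\cite{DK} by showing that $G(n,n^{-9/10})$, with its short cycles destroyed, is non-normal with positive probability. We find the point of transition, including the leading constant. Let
\[
\theta(n)=\frac{2\ln n\,\ln\ln n}{\ln\ln\ln n}.
\]
In Section~\ref{lower} we give a construction that proves the following theorem.

\begin{theorem}\label{normal}
Fix $\eps>0$. If $2\ln n\le np\le(1-\eps)\theta(n)$, then $G(n,p)$ is normal whp.
\end{theorem}

In Section~\ref{upper} we show that no construction can do better.

\begin{theorem}\label{notnormal}
Fix $\eps>0$. If $(1+\eps)\theta(n)\le np\le n^{1/5}$, then whp $G(n,p)$ is not normal.
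\end{theorem}

Since normality is invariant under complementation, both theorems also hold with $1-p$ in place of $p$. They do not cover all of Problem~\ref{prob}: we make no claim when $n\min(p,1-p)$ is below $2\ln n$ or above $n^{1/5}$.

The value of $\theta(n)$ arises as follows. Write $d=np$. In a sparse graph, the cliques of a normal cover are essentially the edges of a spanning system of stars. A stable set of the cover that misses the center of a star contains its leaves, and so it misses every center adjacent to one of them. The centers can be arranged in layers with no such implications inside a layer, and the least possible number of layers turns out to be about $d/(4\ln d)$. Each layer multiplies the number of consequences of a single choice by $(\ln d)^{1+o(1)}$. The threshold is the point where this number reaches $n^{1/2}$.

The description of normal covers by stars comes from~\cite{DK,RHM,HPT}, and the idea of refuting normality through the set of consequences of one choice is due to~\cite{HPT}. To obtain the optimal number of layers we adapt the method that Frieze~\cite{Frieze} and \L uczak~\cite{Luczak} used for stable sets and colorings. Such layers are not found by exposing edges greedily, so some other source of independence is needed. We sample them from an exponentially weighted distribution, as in the exponential mechanism of McSherry and Talwar~\cite{MT}, which makes the choice insensitive to any single edge. The resulting system of stars may still have many contradictions, and we remove them all at once by local changes.

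Throughout, $G=G(n,p)$ has vertex set $V=\{1,\dots,n\}$, and $d=np$, $\ell=\ln d$. We write $N(A)$ for the set of vertices with a neighbor in $A$, and $N[A]=A\cup N(A)$. Besides Chernoff's bounds we use two standard tools (see~\cite{AS}).
\begin{itemize}
\item \emph{The Harris and Janson inequalities.} Let each event $A_i$ say that a given set of edges is present. Let $\mu=\sum\Pr[A_i]$, and let $\Delta$ be the sum of $\Pr[A_i\cap A_j]$ over the pairs $i\ne j$ whose edge sets overlap. The probability that no $A_i$ occurs lies between $\prod(1-\Pr[A_i])$ and $e^{-\mu+\Delta}$.
\item \emph{Talagrand's inequality.} Let $Y$ be a function of independent coordinates, each of which affects $Y$ by at most $1$. If the event $Y\ge b$ can always be certified by $b$ coordinates, then $\Pr[Y\le b-t\sqrt b]\Pr[Y\ge b]\le e^{-t^2/4}$ for $t\ge0$.
\end{itemize}

\section{Constructions of normal covers}\label{lower}

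In this section we prove Theorem~\ref{normal}. We first describe how an ordered stable set gives rise to a normal cover. We then choose such a set in $G$, bound the consequences of each choice, and finally repair the defects that remain.

\subsection{Covers from ordered stable sets}\label{covers}

Let $I$ be a stable set with a linear order. Its elements are called \emph{centers}. The \emph{parent} of a vertex $u\in N(I)$ is its first neighbor in $I$, and $u$ is a \emph{child} of that center.

Suppose that $I$ is maximal and the graph has no isolated vertices. A center with a child is a \emph{root}. We \emph{attach} each childless center to the neighbor whose parent is latest, breaking ties by the numbering of the vertices. The parent--child edges and the attachment edges form a spanning forest $F$ without isolated vertices. Its components are called \emph{blocks}. Each block contains exactly one root, and we order the blocks by their roots.

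Draw an \emph{arc} from each non-center to every adjacent center, and from each center to each of its neighbors in $F$. Directed paths will always refer to these arcs. By the choice of parents and attachments, an arc never leads to an earlier block. An \emph{obstruction} is a cycle formed by an edge between two non-centers $w,w'$ and two directed paths (one may be trivial) from a common vertex to $w$ and to $w'$. Note that an obstruction has exactly one edge between non-centers.

\begin{lemma}\label{sufficient}
If there is no obstruction, then the graph is normal.
\end{lemma}

\begin{proof}
Take the edges of $F$ as the cliques. The stable set $I$ meets all of them. For a non-center $u$, let $X$ be the set of vertices reachable from $u$ by directed paths, and let $S=(X\setminus I)\cup(I\setminus X)$. Then $u\in S$. Since $X$ is a union of blocks, $S$ meets every edge of $F$. No edge joins $X\setminus I$ to $I\setminus X$. An edge inside $X\setminus I$ would form an obstruction with an out-tree from $u$ spanning $X$. Hence $S$ is stable.
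\end{proof}

\subsection{The choice of centers}

For the rest of this section, $0<\eps<1$ and $2\ln n\le d\le(1-\eps)\theta(n)$. Thus $\ell\sim\ln\ln n$ and $e^{O(\ell^2)}=n^{o(1)}$. Put $\eta=1/\ln\ell$, and for $0\le x\le0.8\ell$ define
\[
D=de^{-x},\qquad L=(4-\eps)\ln D,\qquad s=\Big\lfloor\frac{L}{pD}\Big\rfloor,\qquad k=\Big\lfloor\frac{\eta D}{L}\Big\rfloor,\qquad \kappa=\eta^{-2}\ell e^{x}.
\]
Then $D\ge d^{0.2}$, $s\ge n/d^2$ and $(1-o(1))\eta/p\le ks\le\eta/p$, and $s$ is nondecreasing in $x$. All estimates below are uniform in $x$.

\begin{lemma}\label{packing}
Let $P,U$ be fixed disjoint vertex sets with $|P|\ge D^{1-\eps/4}/p$ and $|U|\le(1+o(1))D/p$. With probability at least $1-e^{-\sqrt n}$, there are $k$ disjoint subsets of $P$, each of size at most $s$ and of total size $(1-o(1))ks$, such that no vertex of $U$ has two neighbors in the same subset.
\end{lemma}

\begin{proof}
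Let $\beta=|U|p^2$, so that $\beta s\le(1+o(1))L$. For a sequence $\mathbf Z=(Z_1,\dots,Z_k)$ of disjoint $s$-subsets of $P$, let $\mathcal E(\mathbf Z)$ be the set of pairs lying in a common $Z_i$. Call $\mathbf Z$ good if none of these pairs has a common neighbor in $U$. By Harris's inequality, $\mathbf Z$ is good with probability at least $\exp(-\beta|\mathcal E(\mathbf Z)|-o(ks))$. By Janson's inequality, $\mathbf Z$ and $\mathbf Z'$ are both good with probability at most $\exp(-\beta|\mathcal E(\mathbf Z)\cup\mathcal E(\mathbf Z')|+o(ks))$, because $\Delta=O(|U|ks^3p^3)=O(ksL^2/D)$. So the number $X$ of good sequences satisfies
\[
\frac{\EE X^2}{(\EE X)^2}\le e^{o(ks)}\,\EE\exp\Big(\beta\sum_{i,j}\binom{|Z_i\cap Z'_j|}{2}\Big),
\]
where $\mathbf Z$ is fixed and $\mathbf Z'$ is uniformly random.

Reveal the sets $Z'_j$ one at a time, and let $a=2s^2/|P|$. Since $ks\le|P|/2$, the conditional probability that $|Z_i\cap Z'_j|=t_i$ for all $i$ is at most $\prod_i a^{t_i}/t_i!$. Hence the last expectation is at most
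\[
\Big(\sum_{t=0}^{s}\frac{a^t}{t!}\,e^{\beta t^2/2}\Big)^{k^2}.
\]
For $t\le s/4$ we have $e^{\beta t/2}\le D^{1/2}$, so these terms sum to at most $\exp(aD^{1/2})$. A term with $t>s/4$ is at most $(8e\cdot e^{\beta s/2}s/|P|)^t\le2^{-t}$, as $e^{\beta s/2}s/|P|\le D^{-\eps/4+o(1)}$. Moreover, $k^2aD^{1/2}\le2ksD^{-1/2+\eps/4}=o(ks)$. It follows that $\Pr[X>0]\ge e^{-o(ks)}$.

Let $Y$ be the largest total size of $k$ subsets as in the statement. As a function of the neighborhoods in $U$ of the vertices of $P$, it satisfies the hypotheses of Talagrand's inequality. Therefore $\Pr[Y\le(1-\gamma)ks]\le\exp(-\gamma^2ks/4+o(ks))$, and we let $\gamma\to0$ slowly enough.
\end{proof}

We now describe the random choice of $I$. Let $V_0=\{1,\dots,\lfloor n/2\rfloor\}$, $J=\lfloor\ell^2\rfloor$ and $q=\ell^{-10}$. Independently of everything else, each vertex outside $V_0$ is placed in at most one of the \emph{pools} $P_1,\dots,P_J$, in each with probability $q$. Start with $I=\emptyset$.

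At the beginning of round $j$, let $x=p|I|$ and $R=V\setminus N[I]$. We stop if $x\ge0.8\ell$ or $j>J$. Otherwise a \emph{plan} is a sequence of $k$ disjoint, possibly empty, subsets of $R\cap P_j$, called \emph{layers}. Each layer has size at most $s$, and the following must hold.
\begin{itemize}
\item[(P1)] The union of the layers is stable.
\item[(P2)] No vertex of $R$ has two neighbors in the same layer.
\item[(P3)] Every vertex of the plan has a neighbor in $R$ that has no neighbor in an earlier layer of the plan.
\item[(P4)] Every vertex of the plan has at most $\kappa$ neighbors among the children of $Z$, for each layer $Z$ of an earlier round, and at most $\kappa$ neighbors in $N(Z)$, for each earlier layer $Z$ of the plan.
\end{itemize}
Deleting vertices from a plan gives a plan. A plan with $a$ vertices has \emph{weight} $e^{a\ell^2}$. We choose a plan with probability proportional to its weight and append it to $I$ layer by layer, using the numbering of $V$ within a layer. For each of its layers $Z$, let $\kappa_Z$ be the current value of $\kappa$. There are at most $d^2$ layers in all.

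After the last round, we order the final set $R=V\setminus N[I]$ uniformly at random and extend $I$ greedily, in this order, to a maximal stable set. Whp $G$ has no isolated vertices, and we form $F$ as in Section~\ref{covers}. The \emph{outcome} consists of the chosen plans, the order of $R$, and $F$. The \emph{history} after a given round consists of the plans chosen so far and all edges meeting their layers.

The next lemma shows that these choices reveal little about $G$.

\begin{lemma}\label{stable}
\begin{enumerate}[a)]
\item Let $H$ be a graph and $\mathcal O$ a possible outcome for it. If $E$ is a set of edges of $H$ outside $F$, then
\[
\Pr[G=H,\ \mathcal O]\le\big(n^{-1+o(1)}\big)^{|E|}\,\Pr[G=H-E,\ \mathcal O].
\]
\item Let $\mathcal H$ be a history and $W$ a vertex set disjoint from its layers. If an event $\mathcal A$ depends only on the edges inside $W\cup V_0$ and on the pools of the vertices of $W$, then $\Pr[\mathcal A\mid\mathcal H]\le2^{|W|}\Pr[\mathcal A]$.
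\end{enumerate}
\end{lemma}

\begin{proof}
a) It suffices to treat one edge $e$, with the pools fixed. Every parent--child edge survives in $H-e$. So the same plans are valid there, and they lead to the same sets $R$ and the same parents. The greedy extension and the attachments are also unchanged.

It remains to compare the total weights of all plans. Once the earlier rounds are given, the validity of a plan depends only on the edges at its own vertices. So any plan for $H-e$ becomes a plan for $H$ when we delete the ends of $e$. Hence the total weight for $H-e$ is at most $(1+de^{\ell^2})^2$ times that for $H$, and the two are equal unless the current pool contains an end of $e$. This gives the factor $(1+de^{\ell^2})^4p/(1-p)=n^{-1+o(1)}$.

b) Let $\mathcal B$ be the event that no vertex of $W$ is in a pool. Fix $G$ and the pools outside $W$. Removing $W$ from the pools only removes competing plans, so the plans of $\mathcal H$ are most likely to be chosen when $\mathcal B$ holds. In that case the choices do not depend on the edges inside $W\cup V_0$. Therefore $\Pr[\mathcal A\cap\mathcal H]\le\Pr[\mathcal A]\Pr[\mathcal H\mid\mathcal B]$, and $\Pr[\mathcal B]\ge2^{-|W|}$.
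\end{proof}

\begin{lemma}\label{progress}
Whp every round adds $(1-o(1))\eta/p$ centers. Consequently, whp the final set $R$ satisfies $p|R|=\Theta(d^{0.2})$ and $p|R\cap V_0|=\Theta(d^{0.2})$, and
\begin{equation}\label{height}
g:=\sum_Z\ln(1+\kappa_Z)\le\tfrac12(1-\eps/2)\ln n,
\end{equation}
where the sum is over all layers.
\end{lemma}

\begin{proof}
The following three properties hold whp.
\begin{itemize}
\item[(T1)] All degrees lie between $d/10$ and $5d$.
\item[(T2)] $|P_j|\sim qn/2$ for all $j$, and $|U\setminus N[A]|\sim|U|e^{-p|A|}$ for all $U\in\{V,V_0,P_1,\dots,P_J\}$ and all sets $A$ with $|A|\le0.9\ell/p$.
\item[(T3)] Let $x\le0.8\ell$ be a multiple of $p$. Let $A$ be a stable set of size at most $(x+\eta)/p$, arranged in at most $d^2$ layers of size at most $s$. Call $v\in A$ \emph{deficient} if it has no neighbor outside the closed neighborhood of its predecessors, or has more than $\kappa$ neighbors in $N(Z)$ for some earlier layer $Z$. Then $O(\eta^2/p)$ vertices of $A$ are deficient.
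\end{itemize}
The first two follow from Chernoff's bounds. In (T2) the means are at least $nd^{-0.91}$, and there are only $\exp(O(n\ell^2/d))$ sets $A$.

For (T3), expose the edges at the vertices of $A$ in order, stopping if (T1) or (T2) is violated. We have $p|N(Z)|\le5dps\le20\eta^2\kappa$. So each vertex is deficient with conditional probability at most $e^{-D/2}+e^{-\kappa}$. There are $\exp(O((x+1)\ell/p))$ choices of $A$, its layers and its deficient vertices. By the union bound, the number of deficient vertices is $O\big((x+1)\ell/(p\min(D,\kappa))\big)=O(\eta^2/p)$.

Consider round $j$. Condition on the pools, the earlier plans, and all edges meeting $P_1\cup\dots\cup P_{j-1}$, and suppose that the estimates in (T2) hold for $A=I$. Let $P=R\cap P_j$, and let $U$ be the set of vertices of $R$ in no pool. Then $|P|\sim q|R|/2$ and $|R|\sim D/p$. The edges between $P$ and $U$, and those inside $P$, are still unexposed. Using only the former, choose uniformly a sequence of $k$ sets as in Lemma~\ref{packing} with the largest total size. Its distribution is invariant under permutations of $P$, and it is independent of all other edges.

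With probability $1-O(e^{-\sqrt n})$, this sequence has $(1-o(1))ks$ vertices, and they span at most $\eta ks$ edges. We must also deal with paths $vuv'$ where $v,v'\in P$ and $u\in R\setminus U$. By Lemma~\ref{stable}b), their expected number, given only the history, is at most $8|R|^3Jq^3p^2$. Any two vertices of $P$ lie in the same chosen set with probability $O(ks^2/|P|^2)$. So the expected number of such paths with both ends in the same set is
\[
O(Jq|R|p^2ks^2)=O(JqLks)=O(\ell^{-7}ks).
\]
By Markov's inequality, whp there are at most $\eta ks$ of them in each of the at most $J$ rounds.

Delete one end of each of these edges and paths. Then apply (T3) to $I$ followed by the remaining vertices, and delete the deficient new vertices. We obtain a plan with $(1-o(1))ks$ vertices. There are $e^{O(ks\ell)}$ plans in all. So, except with probability $e^{-\sqrt n}$, the chosen plan is smaller than this one by at most $ks/\sqrt\ell$. This proves the first assertion.

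Thus $x$ grows in steps of $(1-o(1))\eta$, and the process stops before round $J$ with $0.8\ell\le x\le0.8\ell+1$. The estimates for $R$ follow from (T2). Summing $k\ln(1+\kappa)$ over the rounds gives
\[
g\le(1+o(1))\int_0^{0.8\ell+1}\frac{de^{-x}(\ln\ell+x)}{(4-\eps)(\ell-x)}\,dx=(1+o(1))\frac{d\ln\ell}{(4-\eps)\ell}\le\frac{2-2\eps+o(1)}{4-\eps}\ln n,
\]
which implies~\eqref{height}.
\end{proof}

\subsection{Directed paths}

By (P2) and (P3), every vertex in a layer is a root. We say that its block belongs to that layer and is \emph{early}. The other blocks are \emph{late}, and they are contained in $R$. The \emph{height} $h(B)$ of a block $B$ in layer $Z$ is the sum of $\ln(1+\kappa_{Z'})$ over all layers $Z'$ up to and including $Z$. Late blocks have height $g$, and a vertex has the height of its block. Heights do not decrease along arcs.

An arc between different blocks is a \emph{link}. It goes from a non-center to a center and is not an edge of $F$. The \emph{ancestors} of $B$ are $B$ itself and the blocks from which $B$ can be reached by links.

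\begin{lemma}\label{ancestors}
Fix $\zeta>0$. Whp, for every block $B$ and every $\sigma\ge0$, at most $n^{\zeta}e^{\sigma}$ ancestors of $B$ have height at least $h(B)-\sigma$.
\end{lemma}

\begin{proof}
Assume (T1) and the conclusion of Lemma~\ref{progress}. A block has $O(d^2)$ vertices, so at most $d^4$ links enter it.

\emph{Early blocks.} Call a link into an early block \emph{regular} if it ends at the root, and \emph{special} otherwise. By (P2) and (P4), the regular links into a block of layer $Z$ come from earlier layers, at most $\kappa_Z$ from each. Let $b=\lceil d^{-0.1}\ln n\rceil$. Consider a sequence of links, at most $b$ of them special, that we follow backwards from an early block $B$ to a block of height at least $h(B)-\sigma$. It is determined by the following data:
\begin{itemize}
\item the layer $Z^*$ in which it ends;
\item for each special link, the layer of its head, and its number among the links entering the current block;
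\item for each layer $Z$ after $Z^*$ and up to the layer of $B$, whether a regular link into $Z$ is used, and if so, its number among the at most $\kappa_Z$ regular links into the current block from the next layer visited.
\end{itemize}
Indeed, these data list all the layers visited. So there are at most $d^{O(b)}e^{\sigma}=n^{o(1)}e^{\sigma}$ such sequences.

We show that whp no sequence has $b$ special links. The head $v$ of a special link lies in $R$. It has no neighbor in $R$, since otherwise it would be attached to a late block. Condition on the final history, which determines the early roots, their children and the regular links. Use the same data as before, but describe a special link by its tail $u'$, its head $v$, and the child $u$ of the current root to which $v$ is attached. There are at most $ne^gd^{O(b)}n^{2b}$ candidates with exactly $b$ special links. Each requires $2b$ distinct edges $vu,vu'$, and $b$ distinct vertices $v$ without neighbors in $R\cap V_0$. By Lemma~\ref{stable}b), this has probability at most $8^bp^{2b}e^{-\Omega(bd^{0.2})}$. The sum over all candidates is at most $n^2d^{O(b)}e^{-\Omega(bd^{0.2})}=o(1)$.

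\emph{Late blocks.} Here we use the counting of monotone paths under a random order that is familiar from~\cite{NO,ARVX}. Let $a(B)$ be the number of late ancestors of a late block $B$, and fix a tree of links leading from them to $B$. Fix also a positive integer $c$. Given a $c$-tuple of these ancestors, let the $i$th \emph{chain} consist of the blocks other than $B$ that lie on the path from the $i$th ancestor to $B$ but on none of the previous paths. Let $m_i$ be its size and $m=\sum m_i$.

Joining the roots of these blocks by the links and by edges of $F$, we get a tree in $G[R]$ with at most $4m$ edges, rooted at the root of $B$. Within each chain, the roots come earlier in the order of $R$ as their depth in this tree increases. Up to isomorphism, there are $e^{O(m+1)}$ such rooted trees with the chains and the tuple marked, where the implied constant depends on $c$. By Lemma~\ref{stable}b), each has at most $2n(2p|R|)^{4m}$ copies in $G[R]$ in expectation, given the history. A copy is correctly ordered with probability at most $\prod_i1/m_i!$. Thus, for a constant $C=C(c)$,
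\[
\EE\sum_Ba(B)^c\le Cn\Big(\sum_{t\ge0}\frac{(Cd^{0.8})^t}{t!}\Big)^c=n^{1+o(1)},
\]
because $d^{0.8}=o(\ln n)$. Hence whp $a(B)\le n^{2/c}$ for all late blocks $B$. At most $d^4$ links enter each of these ancestors from early blocks, to which the first part applies. Taking $c>2/\zeta$ completes the proof.
\end{proof}

The \emph{rise} of a directed path is the difference between the heights of its ends. A subgraph of $G$ has \emph{type} $(b,\sigma)$ if it is the union of at most $b$ directed paths, of total rise at most $\sigma$, and at most $b$ further edges. The \emph{cycle rank} of a connected multigraph is its number of edges minus its number of vertices plus one.

\begin{lemma}\label{sparse}
Fix integers $b\ge1$ and $r\ge2$, and fix $\zeta>0$. Whp no connected subgraph of type $(b,(r-1-\zeta)\ln n)$ has cycle rank at least $r$.
\end{lemma}

\begin{proof}
Suppose there is one. Contract each block to a point, keeping the edges outside $F$ as edges or loops. The subgraph stays connected and its cycle rank does not decrease. Each directed path becomes a directed path of links together with some loops. Build up this multigraph edge by edge, keeping it connected and extending each path from one of its points, and stop when the cycle rank is $r$. We obtain a connected multigraph $M$ of cycle rank $r$. It is a union of at most $b$ directed paths of links, of total rise at most $(r-1-\zeta)\ln n$, and at most $b+r$ further edges.

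The \emph{nodes} of $M$ are the ends of these paths and edges, and the vertices of degree at least $3$. There are $O(1)$ nodes, and they cut $M$ into $O(1)$ edge-disjoint \emph{segments}. Each segment is one of the further edges or a directed subpath of one of the paths. The directed segments again have total rise at most $(r-1-\zeta)\ln n$. Fix the pattern of nodes and segments, and the rise of each directed segment rounded up to an integer. There are $n^{o(1)}$ ways to do so.

We now specify a set $E$ of edges of $M$. Go through the nodes from the latest block to the earliest. If no directed segment starts at a node, choose its block freely, in at most $n$ ways; let $f$ be the number of such nodes. Otherwise select one such segment, and choose the block among the ancestors of the other end of this segment. Next, for each directed segment that was not selected, choose its second block among the ancestors of its last block, and put its first edge in $E$. Put the further edges in $E$ too. Each edge of $E$ joins two blocks already chosen, so it can be chosen in $d^{O(1)}$ ways. The number of segments exceeds the number of nodes by $r-1$, and hence $|E|=r-1+f$.

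All the ancestor relations used here hold in $G-E$. Suppose that $G$ has maximum degree at most $5d$ and satisfies the conclusion of Lemma~\ref{ancestors} with a small constant $\zeta'$. Then so does $G-E$, with the same blocks and heights. Given the outcome and the graph $G-E$, there are therefore at most $n^{f+r-1-\zeta+O(\zeta')+o(1)}$ possibilities for $E$. Apply Lemma~\ref{stable}a), and sum over all outcomes and all graphs $G-E$. The probability in question is at most $n^{-\zeta+O(\zeta')+o(1)}+o(1)$, which tends to $0$ if $\zeta'$ is small enough.
\end{proof}

\subsection{Removing the obstructions}

\begin{proof}[Proof of Theorem~\ref{normal}]
Let $r=\lceil6/\eps\rceil$, $b_0=66\cdot2^r$ and $b_1=2b_0+10$. We assume (T1), \eqref{height}, and the conclusion of Lemma~\ref{sparse} for the finitely many parameters used below. Call a cycle \emph{suspicious} if it has type $(b_1,2g)$. On each suspicious cycle, \emph{mark} three consecutive vertices. A vertex is \emph{near} if it is within distance $5$ of a marked vertex, and \emph{far} otherwise.

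\begin{claim}\label{near}
A path of type $(b_1,2g)$ is within distance $5$ of fewer than $3\cdot2^r$ marked vertices, and it contains at most $b_0$ near vertices.
\end{claim}

If the first statement fails, the path is within distance $5$ of $2^r$ suspicious cycles. Among them, $r$ are linearly independent in the cycle space over $\mathbb F_2$. Joining these to the path gives a connected subgraph of cycle rank at least $r$ and of type $(O(1),2g(r+1))$. But $2g(r+1)\le(r-2)\ln n$ by~\eqref{height}, contrary to Lemma~\ref{sparse}.

For the second statement, it suffices to show that the path has at most $22$ vertices within distance $5$ of any given vertex $z$. Otherwise, join $23$ of them to $z$ by a tree of depth at most $5$. The intersection of the path with this tree has at least three components, since each has at most $11$ vertices. So their union has cycle rank at least $2$ and type $(O(1),2g)$, again contrary to Lemma~\ref{sparse}. This proves the claim.

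Next we choose a stable set $Q$ of unmarked vertices such that every marked vertex has a neighbor in $Q$. We do this greedily. For a marked vertex $z$ with no neighbor in $Q$ so far, add to $Q$ an unmarked neighbor of $z$ that has no neighbor in $Q$. By the claim, applied to the one-vertex path $z$, there are $O(1)$ marked vertices within distance $3$ of $z$. Hence $O(1)$ vertices of $Q$ are within distance $2$ of $z$. Each has at most two common neighbors with $z$, since Lemma~\ref{sparse} excludes $K_{2,3}$. As $z$ has at least $d/10$ neighbors, the choice is possible.

Define a new ordered maximal stable set $I^*$. List $Q$ first, then $I\setminus N[Q]$ in its old order, and then extend greedily. We compare the structures defined by $I$ and $I^*$, measuring distances from the set of marked vertices. All of $N[Q]$ is at distance at most $2$. So a vertex at distance at least $4$ is a center of $I^*$ exactly when it is a center of $I$, and these centers keep their relative order. Consequently, non-centers at distance at least $5$ keep their parents, and centers at distance at least $6$ keep their children and attachments. Thus the arcs between far vertices are unchanged. Each far vertex also keeps the root of its block, and this root is at distance at least $4$. In particular, along any new directed path, the old heights of the far vertices are nondecreasing.

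Suppose that $I^*$ has an obstruction $C$. Consider $C$, or a subpath of $C$, and suppose that it has at most $b_0+1$ near vertices. Remove the edges at its near vertices and the edge between non-centers. What remains consists of at most $b_0+5$ directed paths of the old structure. Their total rise is at most $g$ for each of the two directed paths forming $C$. So the cycle or subpath has type $(b_1,2g)$.

If $C$ had more than $b_0$ near vertices, a subpath containing exactly $b_0+1$ of them would contradict Claim~\ref{near}. Hence $C$ is suspicious. Its three consecutive marked vertices have neighbors in $Q$, so they are non-centers of $I^*$. But an obstruction has only one edge between non-centers. Therefore $I^*$ has no obstruction, and $G$ is normal by Lemma~\ref{sufficient}.
\end{proof}

\section{An upper bound on the threshold}\label{upper}

In this section we prove Theorem~\ref{notnormal}. From Section~\ref{lower} we keep only the notions of center, parent and child.

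Let $I$ be an ordered stable set and $T$ a set of vertices. From now on, only children outside $T$ are counted. For every child $u$ of a center $v$ and every other center $v'$ adjacent to $u$, draw a \emph{link} from $v$ to $v'$. Parallel links are allowed. Two centers are \emph{related} if both can be reached from a common center by sequences of links, possibly empty. The following is a version of the lemma on out-sections in~\cite{HPT}.

\begin{lemma}\label{necessary}
Let a normal graph have no isolated vertices, and let $T$ be the set of its vertices that lie in triangles. There is an ordered stable set $I$ such that $N[I]$ contains every vertex outside $T$ and no edge joins children of related centers.
\end{lemma}

\begin{proof}
Let $(\mathcal C,\mathcal S)$ be a normal cover. Choose $S\in\mathcal S$ at random with probabilities proportional to $1,2,4,\dots$, and let $\mu(v)=\Pr[v\in S]$. Then $\mu(v)\ne1/2$ for all $v$. For an edge $uv$ we have $\mu(u)+\mu(v)\le1$, with equality exactly when every member of $\mathcal S$ contains $u$ or $v$. Let $I=\{v:\mu(v)>1/2\}$, ordered by decreasing $\mu$. This is a stable set.

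Let $u\notin I\cup T$. A clique of $\mathcal C$ containing $u$ cannot be $\{u\}$, since $\mu(u)<1$. So it is an edge $uv$ with $\mu(u)+\mu(v)=1$, and $v\in I$. The parent of $u$ has value at least $\mu(v)$, so it also attains equality. Hence a member of $\mathcal S$ that misses a center contains all its children, and thus misses the heads of all links from it. Every center is missed by some member of $\mathcal S$, since it has a neighbor. This member contains the children of all centers reachable from it.
\end{proof}

Let $(1+\eps)\theta(n)\le d\le n^{1/5}$. Fix $0<\delta<1/10$ with $(1-7\delta)(1+\eps)>1$, and put
\[
m=\Big\lfloor\frac{\ln(1/\delta)}{p}\Big\rfloor,\qquad \lambda=\frac{\ell}{\ln\ell},\qquad h=\Big\lfloor\frac{(1-7\delta)d}{4\ell}\Big\rfloor.
\]
Since $d\ln\ell/\ell$ is increasing in $d$, for large $n$ we have
\begin{equation}\label{growth}
(\lambda/8)^{2h}\ge n.
\end{equation}
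Call a vertex set \emph{large} if it has at least $m/\ell$ elements.

\begin{lemma}\label{typical}
The following hold whp.
\begin{enumerate}[a)]
\item If $|A|\le nd^{-5/2}$, then $\sum_{u\notin A}\max(|N(u)\cap A|-1,0)\le7|A|$.
\item Let $X,B$ be disjoint sets of size at most $2m$, and let $A\subseteq X$. If $A$ and $B$ are large, then at least $n/\ell^3$ vertices have a neighbor in $B$ and exactly one neighbor in $X$, which lies in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Fix $A$ of size $a\ge1$, and let $y=n/(ad^2)\ge d^{1/2}$. The summands are independent. As $apy\le1$, each summand $\xi$ satisfies $\EE y^{\xi}\le1+(ap)^2y=1+a/n$. So the sum exceeds $7a$ with probability at most $e^ay^{-7a}$. There are at most $(en/a)^a\le(ey^5)^a$ such sets, and $\sum_{a\ge1}(e^2/d)^a=o(1)$.

b) The vertices outside $X\cup B$ qualify independently, each with probability $\Omega(\ell^{-2})$. There are $e^{O(m\ell)}$ choices of the sets, and $m\ell=o(n/\ell^2)$. Apply Chernoff's bound.
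\end{proof}

Given a sequence $Z_0,Z_1,\dots$ of disjoint sets, a vertex is \emph{doubly hit} if it has no neighbor in $Z_0$ and has at least two neighbors in the first set in which it has a neighbor. The next lemma shows that the number of layers used in Section~\ref{lower} cannot be reduced substantially.

\begin{lemma}\label{layers}
Whp, whenever $Z_0,\dots,Z_h$ partition a stable set of size $m$ and $|Z_0|\le2\delta/p$, more than $2\lambda m$ vertices are doubly hit. Empty parts are allowed.
\end{lemma}

\begin{proof}
Splitting a part $Z_j$ with $j\ge1$ creates no new doubly hit vertices. Splitting the big parts and discarding the empty ones, we may thus assume that the parts are $Z_0,\dots,Z_{h'}$, where $h'\le h+O(\ell)$ and $0<x_j\le1/\ell$ for $j\ge1$. Here $x_j=p|Z_j|$. Let $X_j=x_0+\dots+x_j$.

For a fixed initial sequence $Z_0,\dots,Z_i$, the number of doubly hit vertices outside its union is binomial, with mean
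\[
\mu\ge(1-o(1))\frac n2\sum_{j=1}^{i}e^{-X_j}x_j^2-O(d).
\]
With $t=\sqrt{\ln\ell}$, the probability that this number is at most $2\lambda m$ is at most
\[
\exp\big(-(1-e^{-t})\mu+2t\lambda m\big)=\exp\big(-(1-o(1))\mu+o(m\ell)\big).
\]
The number of initial sequences of total size $a\le m$ is at most $d\binom nad^a\le\exp(2a\ell+O(m))$. By the union bound, whp every partition with at most $2\lambda m$ doubly hit vertices satisfies
\begin{equation}\label{prefix}
\frac{d}{4\ell}\sum_{j=1}^{i}e^{-X_j}x_j^2\le X_i+o(1)\qquad\text{for all }i\le h'.
\end{equation}

Put $y_j=de^{-X_j}x_j/(4\ell)$. Then~\eqref{prefix} says that $\sum_{j=1}^{i}(y_j-1)x_j\le x_0+o(1)$ for all $i$. The numbers $e^{-X_j}$ are decreasing and at most $1$, so summation by parts gives $\sum_{j\ge1}e^{-X_j}(y_j-1)x_j\le x_0+o(1)$. Using $1/y\ge2-y$, we get
\[
\frac{4\ell h'}{d}=\sum_{j\ge1}\frac{e^{-X_j}x_j}{y_j}\ge\sum_{j\ge1}e^{-X_j}x_j-x_0-o(1)\ge e^{-x_0}-\delta-x_0-o(1)\ge1-5\delta-o(1).
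\]
This contradicts $h'\le h+O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notnormal}]
Whp all degrees lie between $1$ and $5d$, and the set $T$ of vertices in triangles has size at most $n^{2/3}=o(m)$. Assume this and the conclusions of Lemmas~\ref{typical} and~\ref{layers}. Suppose that $G$ is normal, and take $I$ from Lemma~\ref{necessary}.

We have $|I|\ge m$. Otherwise Lemma~\ref{typical}b), applied with $X=I\cup A$ for some $A$ disjoint from $I$, would give more than $|I|+|T|$ vertices with no neighbor in $I$. Let $I'$ consist of the first $m$ centers. Below we use only links within $I'$.

If $X$ is an initial segment of $I$, then a vertex outside $T$ with exactly one neighbor in $X$ is a child of that neighbor. So Lemma~\ref{typical}b) has two consequences.
\begin{itemize}
\item[(i)] The set of centers in $I'$ with fewer than $d/\ell^4$ children is not large.
\item[(ii)] If $A,B\subseteq I'$ are large and all of $A$ precedes all of $B$, then there are more than $\lambda m$ links from $A$ to $B$.
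\end{itemize}
Let $I_0$ consist of the first $\lfloor\delta/p\rfloor$ centers, and let $I_1$ be the set of centers in $I'\setminus I_0$ with at least $d/\ell^4$ children.

Let $A_0=I_1$, and let $A_{j+1}$ be the set of centers in $A_j$ that send at least $\lambda$ links to $A_j$. We claim that $A_h$ is large. If not, apply Lemma~\ref{layers} with
\[
Z_0=(I'\setminus A_0)\cup A_h,\qquad Z_j=A_{h-j}\setminus A_{h-j+1}\quad(1\le j\le h).
\]
Let $u\notin T$ be doubly hit, with two neighbors in $Z_j$ and none in earlier parts. Its parent lies in some $Z_i$ with $i\ge j$. So $u$ gives a link from $Z_i$ to $Z_j\subseteq A_{h-i}$. Each center in $Z_i$ sends fewer than $\lambda$ links to $A_{h-i}$. Hence at most $\lambda m+|T|\le2\lambda m$ vertices are doubly hit, a contradiction.

By (ii), the set $C$ of centers in $I_0$ that send at least $\lambda$ links to $A_h$ is large. Let $B_0$ be the set of centers in $I_1$ that receive at least $\lambda$ links from $C$. By (ii) again, $I_1\setminus B_0$ is not large. Let $B_{j+1}$ be the set of centers in $B_j$ that receive at least $\lambda$ links from $B_j$. Then $B_h$ is large. Indeed, otherwise take $Z_0=(I'\setminus B_0)\cup B_h$ and $Z_j=B_{j-1}\setminus B_j$. Every doubly hit vertex outside $T$ gives a link from $B_{j-1}$ to $Z_j$ for some $j\ge1$. There are at most $\lambda m$ such links, contrary to Lemma~\ref{layers}.

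Fix $v\in B_h$. Starting from $v$, follow links backwards through $B_{h-1},\dots,B_0,C$, and then forwards through $A_h,\dots,A_0$. At every step, each center has at least $\lambda$ links to follow. Let $a=\lfloor nd^{-5/2}/2\rfloor$. Let $S$ be a set of at most $a$ centers reached at some step, and let $S'$ be the set reached from $S$ in the next step. There are at least $\lambda|S|$ links inside $S\cup S'$. A child with $t$ neighbors in $S\cup S'$ gives at most $t-1$ of them. So if $|S'|<a$, then Lemma~\ref{typical}a) shows that $\lambda|S|\le7(|S|+|S'|)$. In any case,
\[
|S'|\ge\min(a,\lambda|S|/8).
\]
By~\eqref{growth}, we reach at least $a$ centers of $I_1$, all of them related to $v$. Thus the number of pairs of children of related centers in $I'$ is at least
\[
\frac12\cdot\frac m\ell\,(a-1)\Big(\frac{d}{\ell^4}\Big)^2\ge n^2d^{-1.6}.
\]
By Lemma~\ref{necessary}, none of these pairs is an edge.

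It remains to show that whp no such configuration exists. Fix an $m$-set $I'$ and any set $T$ of size at most $n^{2/3}$, and expose the edges meeting $I'$. We may assume that $I'$ is stable and that these edges form a graph of maximum degree at most $5d$. Join two vertices of $I'$ if they have a common neighbor. The children and links depend on the order of $I'$ only through the acyclic orientation that it induces on this auxiliary graph. An acyclic orientation is determined by its out-degrees, because the edges on which two orientations with equal out-degrees differ form a union of directed cycles. So there are at most $(25d^2+1)^m$ orientations, and $e^{O(m\ell)}$ choices of $I'$, $T$ and the orientation together.

Pairs of children do not meet $I'$, so they are still unexposed. For each choice, the probability that $n^2d^{-1.6}$ given pairs are all non-edges is at most $\exp(-nd^{-0.6})$. Since $m\ell=o(nd^{-0.6})$, the union bound completes the proof.
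\end{proof}

The layers in Section~\ref{lower} come from a second moment argument, so the proof gives no efficient way to find the cover. It is natural to ask whether a normal cover can be found in polynomial time all the way up to average degree $(1-\eps)\theta(n)$.

\end{document}
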